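# The h\*-polynomials of hypersimplices are real-rooted

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ehrhart $h^*$-polynomial of the hypersimplex $\Delta_{k,n}$ has only simple negative zeros for all $n\ge201$ and $3\le k\le n-3$. Together with the known rank-two case and Ferroni's computation for $n\le200$, this shows that every hypersimplex has a real-rooted $h^*$-polynomial. In particular, the unimodality conjecture of De Loera, Haws and Köppe holds for all uniform matroids.

## 1. Introduction

Let $\Delta_{k,n}=\{x\in[0,1]^n:\sum x_i=k\}$, and define $h^*_{k,n}$ by
$$\sum_{t\ge0}\#(t\Delta_{k,n}\cap\mathbb Z^n)\,z^t=\frac{h^*_{k,n}(z)}{(1-z)^n}.$$
The coefficients refine an Eulerian number, and their combinatorial meaning is known. Li [Li] proved Stanley's descent–excedance formula for the half-open hypersimplex. Han and Josuat-Vergès [HJ] reproved it and extended it to flag statistics. Kim [Ki] proved Early's formula for $h^*_{k,n}$ in terms of winding numbers.

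These interpretations have not determined the shape of the coefficient sequence, and its unimodality is a well-known open problem [Br, §3.5]. De Loera, Haws and Köppe [DHK] conjectured unimodality for all matroid base polytopes, and Ferroni [Fe] conjectured real-rootedness. Fu [Fu] has shown that real-rootedness fails for general matroids. For hypersimplices, real-rootedness was known in these cases:

* $k=2$, by Ferroni, Jochemko and Schröter [FJS];
* $k=3$, and each *fixed* $k$ with $n$ sufficiently large, by Adiprasito and Zhang [AZ] (as reported in [Fu]);
* $n\le200$, by a computation of Ferroni [Fe, §1].

We treat all ranks at once.

**Theorem 1.** *Let $n\ge201$ and $3\le k\le n/2$. Then $h^*_{k,n}$, which has degree $n-\lceil n/k\rceil$, has only simple negative zeros.*

**Corollary 2.** *For all $1\le k<n$, the polynomial $h^*_{k,n}$ is real-rooted. Its coefficients are therefore log-concave and unimodal.*

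Indeed, $h^*_{k,n}=h^*_{n-k,n}$ and $h^*_{1,n}=1$, and the other cases outside Theorem 1 are covered by [FJS] and [Fe]. For $n\le200$ the corollary thus rests on Ferroni's computation, which we have not repeated. Theorem 1 does not use it.

We prove Theorem 1 by counting sign changes of the Ehrhart series on the negative axis, as [FJS] does in rank two. Near $0$ and $\infty$, one term of the series determines the sign. In between, the sign is governed by a phase. For small $k$ this phase comes from the first inclusion–exclusion term. For large $k$ inclusion–exclusion has exponentially large cancellation. We then rewrite it as a Fourier integral for a sum of exponential random variables, tilted so that the relevant point is the mode.

Throughout, $n\ge201$ and $3\le k\le n/2$. Decimal constants are rounded in the safe direction. Numerical estimates involving only $n$ are weakest at $n=201$.

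## 2. Set-up

Put $l=n-k$, $\alpha=k/n$, $\varepsilon=\frac12-\alpha$, $V=\log 2n$, and
$$B(u)=\frac u{e^u-1},\qquad \psi(u)=\log\frac{\sinh(u/2)}{u/2},\qquad \eta(u)=e^{-2\psi(u)}=\prod_{j\ge1}\Big(1+\frac{u^2}{4\pi^2j^2}\Big)^{-2},$$
$$g(u)=\frac{e^{-ku}}{(1-e^{-u})^n},\qquad G(u)=u^ng(u)=e^{n(\varepsilon u-\psi(u))},\qquad H(u)=-\frac{ug'(u)}{g(u)}=ku+nB(u).$$
We use the following elementary facts.

* $H(-u)=lu+nB(u)$ and $uH'=H-n\eta$.
* $B$ is decreasing and convex, with $-B'/B\ge\frac12$ on $[0,\infty)$. The function $uB(u)$ is log-concave for $u>0$ and increases on $[0,\frac32]$.
* $\eta(\sqrt t)$ is decreasing and convex. On the real line, $|\psi'|\le\frac12$, and $\psi''=(1-\eta)/u^2=\frac1{12}-\frac{u^2}{240}+\cdots$ decreases in $|u|$.

Let $P(p)=\binom{p+l-1}{n-1}$. Then $P(0)=0$ and $\sum_{p\ge1}P(p)e^{-pu}=g(u)$. By inclusion–exclusion, $(m-1)\Delta_{k,n}$ has
$$L(m)=\sum_{a=1}^k(-1)^{k-a}\binom n{k-a}P(am)\tag{1}$$
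lattice points. For real $\sigma$, let $E(\sigma)$ be the value at $z=-e^{-\sigma}$ of the rational function $\sum_{m\ge1}L(m)z^m=zh^*_{k,n}(z)/(1-z)^n$. We say that $\sigma$ *has label* $p$ if $(-1)^pE(\sigma)>0$.

On the side $\sigma\ge0$ put $b=k$, and on the side $\sigma<0$ put $b=l$. For an integer $M\ge1$ put $N=kM-b$, and let $C_M$ count the points of $\{0,\dots,M-1\}^n$ with sum $N$. Inclusion–exclusion gives $L(M)=C_M$ when $b=k$, and $L(-M)=(-1)^{n-1}C_M$ when $b=l$. Expanding at $z=0$ and at $z=\infty$ gives
$$E(\sigma)=\sum_M(-1)^MC_Me^{-M|\sigma|}\quad(\sigma>0),\qquad E(\sigma)=\sum_M(-1)^{n-M}C_Me^{-M|\sigma|}\quad(\sigma<0).\tag2$$

Let $M_0=\lceil l/k\rceil$. By (2), $\deg h^*_{k,n}=n-M_0-1$. Also, large positive $\sigma$ have label $1$, and large negative $\sigma$ have label $n-M_0$. **It suffices to find a decreasing sequence of points with labels $1,2,\dots,n-M_0$.**

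Call an index $M$ with $N\ge k$ *dominant at* $\sigma$ if $C_{M-1}e^{|\sigma|}+C_{M+1}e^{-|\sigma|}<C_M$.

**Lemma 3.** *If $M$ is dominant at $\sigma$, then $\sigma$ has label $M$ when $\sigma>0$, and label $n-M$ when $\sigma<0$.*

*Proof.* We use an inequality of Klartag and Lehec [KL]. If $X,Y,Z\subset\mathbb Z^n$ are finite, and $Z$ contains $\lfloor\frac{x+y}2\rfloor$ and $\lceil\frac{x+y}2\rceil$ for all $x\in X$ and $y\in Y$, then $|X||Y|\le|Z|^2$.

Encode the points counted by $C_M$ by their partial sums. Rounding preserves integer bounds on differences, so $C_{M-1}C_{M+1}\le C_M^2$. Hence the terms of (2) decrease in absolute value on both sides of a dominant term. Each alternating tail is bounded by its first term. ∎

Put $w_j=\sigma+\pi ij$ for odd $j$, and $w=w_1$. For real $|\zeta|\le1/k$, define the phase
$$\Theta(\sigma,\zeta)=\tfrac1\pi\big(n\arg w-\operatorname{Im}\log G(w\zeta)\big),\qquad 0<\arg w<\pi .$$
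Thus $w^{-n}G(w\zeta)$ is a positive multiple of $e^{-\pi i\Theta}$. For $\zeta\ge0$ we have
$$\Theta(\sigma,\zeta)\le H(\sigma\zeta)/\sigma\quad(\sigma>0),\qquad n-\Theta(\sigma,\zeta)\le H(\sigma\zeta)/|\sigma|\quad(\sigma<0).\tag3$$
Indeed, each left side is the average over $0\le\theta\le\pi$ of $\zeta\operatorname{Re}\big(b+n/(e^{(|\sigma|+i\theta)\zeta}-1)\big)$, and this is largest at $\theta=0$. The case $\zeta=0$ follows by continuity.

## 3. When the first inclusion–exclusion term dominates

**Proposition 4.** *Suppose that*

(a) *$\sigma^2/\eta(\sigma/k)\le2.3n$;*

(b) *$H(\sigma/k)\ge kV$ if $|\sigma|\le k$.*

*If $\Theta(\sigma,1/k)$ is an integer $p$, then $\sigma$ has label $p$.*

*Proof.* Applying the roots-of-unity filter to (1) gives
$$E(\sigma)=\sum_{a=1}^k(-1)^{k-a}\binom n{k-a}\frac1a\sum_{-a<j\le a,\ j\text{ odd}}g(w_j/a).$$

Put $D_a=\sigma^2/\eta(\sigma/a)+\pi^2$. For $a\ge4$ and $3\le j=2r+1\le a$, we have $\sin\frac{r\pi}a\sin\frac{(r+1)\pi}a\ge11r/a^2$. For $a\ge8$ this follows from the lower bound $\frac{2r}a\sin\frac{2\pi}a$, and for $a\le7$ it is checked directly. Therefore
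$$|g(w_j/a)/g(w/a)|\le(1+44r/D_a)^{-n/2}.$$
The sum of these bounds over $r\geq1$ is at most $D_a/(22(n-2))$. For $a=3$, the single extra term is at most $2|g(w/3)|D_3/(27n)$.

By (a), $D_k/(22(n-2))\le0.108$. Set
$$F_a=\frac{|g(w/a)|}{a}\cdot\frac{\eta(\sigma/k)}{\eta(\sigma/\max(a,3))}.$$
Then $\frac1a\sum_j|g(w_j/a)|\le1.108\cdot2F_a$. We claim that
$$nF_{a-1}/F_a\le0.58\qquad(2\le a\le k).\tag4$$
The proposition follows from (4), because then
$$\big|E(\sigma)-\tfrac2k\operatorname{Re}g(w/k)\big|\le(1.108e^{0.58}-1)\cdot2F_k<\tfrac2k|g(w/k)|.$$

To prove (4), put $\rho=|\sigma|/a$ and $\delta=\rho/(a-1)$, so that $|g(w/a)|=e^{-b\rho}|1-e^{-\rho-\pi i/a}|^{-n}$. For $a=3$ and $a=2$, the left side of (4) is at most $2nq^{3/2}(1+q)^{-n/2}<0.3$, with $q=e^{-\rho}$ and $q=e^{-2\rho}$ respectively.

For $a\ge4$, define
$$I=\log\frac{1-e^{-\rho-\delta}}{1-e^{-\rho}}=\int_{a-1}^aB\Big(\frac{|\sigma|}t\Big)\frac{dt}t,$$
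$$I'=\log\left|\frac{1-e^{-\rho-\delta-\pi i/(a-1)}}{1-e^{-\rho-\pi i/a}}\right|=\int_{a-1}^a\operatorname{Re}B\Big(\frac{|\sigma|+\pi i}t\Big)\frac{dt}t .$$
Since $e^I\le a/(a-1)$, we have $F_{a-1}/F_a\le e^{-\Lambda}$ with $\Lambda=b\rho/a+nI'-I$. It suffices to show $\Lambda\ge\log n+0.545$. The formula $1/B(u)=\int_0^1e^{ut}dt$ shows that $I'\ge cI$, where $c=\cos\frac\pi{a-1}$.

*Case $\rho\le1$.* Since $uB(u)$ increases, $I\ge B(\rho)/a$ and $H(\sigma/a)/a\ge H(\sigma/k)/k\ge V$. Hence
$$\Lambda\ge\Big(1-\frac{4.94}{(a-1)^2}-\frac1n\Big)\max\Big(V,\frac{0.58n}a\Big).$$
For $a\geq 4$ the right side is smallest at $a=0.58n/V\ge19.4$, where it exceeds $V-0.12$.

*Case $1\le\rho\le3$.* Here $\Lambda\ge\rho+(nc-1)I$. For $4\le a\le7$, evaluation at $\rho=3$ gives $(nc-1)I\ge0.016n$. Since $\partial_\rho\log I\le-\frac12$, the lower bound for $\Lambda$ decreases on $[1,3]$. So $\Lambda\ge3+0.016n$.

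For $a\ge8$, the bound $|\sigma|\le\sqrt{2.3n}$ gives
$$\Lambda\ge\rho+0.895\sqrt{n/2.3}\min_{\rho\le t\le8\rho/7}tB(t).$$
For $\rho$ in $[1,2]$, $[2,2.6]$ and $[2.6,3]$, the minimum is at least $0.581$, $0.476$ and $0.394$ respectively. Each of these suffices.

*Case $\rho\ge3$.* Put $Y=ne^{-\rho}/a$ and $U=|\sigma|/k$. Replace the angle $\pi/(a-1)$ in $I'$ by $\pi/a$, and use $-\partial_r\log|1-re^{\pi i/a}|\ge0.657$ for $0\le r\le e^{-3}$. This gives
$$nI'-I\ge0.65\,a(1-e^{-3/(a-1)})\,Y\ge1.63Y.$$
Next, $k(1-e^{-U})\ge a(1-e^{-\rho})\ge0.95a$, so (a) gives $e^U\le2.55n/a^2$. Finally, $b\rho/a\ge\rho^2/U\ge2\rho-U$. Thus $ne^{-\Lambda}\le2.55Y^2e^{-1.63Y}<0.53$. ∎

## 4. Proof of Theorem 1 for $k\le15$

On either side, attach to each index $M$ with $N\ge k$ the point $\sigma$ and the number $\kappa_0$ given by
$$|\sigma|=k\log(1+n/N),\qquad \kappa_0=\frac{\sigma^2}{n\,\eta(\sigma/k)}=\frac{k^2n}{N(N+n)} .$$
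We claim that $M$ is dominant at $\sigma$ if $\kappa_0\ge2.3$.

Write $C_M=(1-\lambda)\binom{N+n-1}{n-1}$. The union bound gives $\lambda\le n\big(\frac N{N+n-1}\big)^M$. Bounding $C_{M\pm1}$ by $\binom{N\pm k+n-1}{n-1}$, it suffices to show $r_-+r_+<1-\lambda$, where
$$r_-=\prod_{j=1}^k\frac{1-\frac{j-1}N}{1-\frac j{N+n}}\le\Big(1+\frac kn\Big)e^{-\frac{\kappa_0}2(1-\frac1k)},\qquad r_+=\prod_{j=1}^k\frac{1+\frac{j-1}{N+n}}{1+\frac jN}\le e^{-\frac{\kappa_0}2\cdot\frac{1+1/k}{1+k/N}}.$$
Since $k/N\le\kappa_0/k+k/n$, the sum $r_-+r_+$ is below $0.9$. It is below $0.81$ if $k\ge5$, and below $0.77$ if $k\ge7$.

If $b=l$, then $\lambda\le ne^{-l/k}<0.001$, which suffices. If $b=k$, then $N=kt$ with $1\le t<k/2.3$, and there are three cases.

* If $3\le t\le6$, then $k\ge7$ and $\lambda<0.229$.
* If $t=2$, then $k\ge5$. For $k\le10$ we have $\lambda<0.152$. For $k\ge11$ we have $\lambda<0.45$ and $\kappa_0>4.9$, so $r_-+r_+<0.32$.
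* If $t=1$, then $C_2=\binom nk$ and $\kappa_0\ge0.93k$. Hence
$$r_-+r_+\le1.075e^{-0.465(k-1)}+e^{-0.2325(k+1)}<e^{-k(k-1)/187}\le1-\lambda.$$

This proves the claim.

Let $M_+$ and $M_-$ be the first indices with $\kappa_0<2.3$ on the positive and negative sides, and let $\sigma_\pm$ be their points. Lemma 3 supplies, in order, the labels below $M_+$ and those above $n-M_-$.

On $[\sigma_-,\sigma_+]$ both hypotheses of Proposition 4 hold; for (b), note that $nB(1)>15V$. By (3), $\Theta(\sigma_+,1/k)\le M_+$ and $\Theta(\sigma_-,1/k)\ge n-M_-$. The intermediate value theorem now supplies the remaining labels in order. ∎

**From now on $k\ge16$.**

## 5. Saddle parameters

Suppose $k<l$. Then $H$ is strictly convex, with its minimum at some $u^*>0$. For $u<u^*$, let $v>u^*$ solve $H(v)=H(u)$; then $v>|u|$. Put
$$x=\frac{H(v)}v=k+\frac n{e^v-1},\quad \xi=\frac1x,\quad \sigma=ux,\quad U=|u|,\quad M=\frac vU=\frac{H(u)}{|\sigma|},\quad \kappa=\frac{\sigma^2}{n\eta(u)}.$$
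For real $M\ge1$ and $U\geq0$, let $D(M,U)=(\eta(U)-\eta(MU))/U^2$. Implicit differentiation gives
$$\frac{dU}{dM}=-\frac{H'(v)}{nD(M,U)},\qquad 0<H'(v)<k.\tag5$$

Hence on each side the real number $M\in(b/k,\infty)$ can serve as the parameter. Both $|\sigma|$ and $\kappa$ decrease to $0$ as $M\to\infty$. Overall, $v$ increases as $\sigma$ decreases.

If $k=l$, put $u=v=\xi=0$, $|\sigma|=n/M$ and $\kappa=n/M^2$. The formulas below are then read as limits.

Put $\iota=1/(M-b\xi)$, $\iota'=1/(M+(n-b)\xi)$ and $J=\iota+\iota'$. From $n/(e^U-1)=xM-b$ we obtain
$$\kappa=n\iota\iota',\qquad \iota-\iota'=\kappa\xi\le\frac\kappa{16},\qquad J^2\le\frac{\kappa^2}{256}+\frac{4\kappa}{201},\qquad M\ge\frac1\iota,\tag6$$
$$M\sqrt{n\kappa}=le^{-u/2}+ke^{u/2}.\tag7$$

## 6. Dominant terms for $k\ge16$

Let $X$ take the values $j=0,\dots,M-1$ with probabilities proportional to $e^{-Uj}$. Its variance is
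$$D(M,U)=y(y+1)\Big(1-\frac{\eta(MU)}{\eta(U)}\Big),\qquad y=\frac1{e^U-1}.$$
The properties of $\eta$ give three monotonicity statements:

* $D$ increases with $M$;
* $D/(M^2-1)$ decreases in both variables and is at most $\frac1{12}$;
* $D/(y(y+1))$ increases in both variables.

If $\mu$ is the mean of $X$, then also $D=\mu(\mu+1)-M(M-1-2\mu)/(e^{MU}-1)\le\mu(\mu+1)$.

**Lemma 5.** *Let $p$ be the probability that a sum of $n$ independent copies of $X$ equals a given integer, and let $S^2=nD>0$. Then*
$$p\le\frac{1.006\,(1+0.44/S^2)}{\sqrt{2\pi}\,S}.$$
*If that integer is the mean, then $p\ge(2\pi e(S^2+\frac1{12}))^{-1/2}$. If in addition $S^2\ge28$, then $p\ge0.945/(\sqrt{2\pi}\,S)$.*

*Proof.* Let $\chi(\theta)=\mathbb Ee^{i\theta(X-\mu)}$, $a_r=1/(4\sinh^2\frac{rU}2)$, $z_r=2\sin\frac{r\theta}2$ and $z=z_1$. Then
$$D=a_1-M^2a_M,\qquad |\chi|^2=\frac{1+a_Mz_M^2}{1+a_1z^2}.$$
For $0<t\le\pi/2$,
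$$M^2\csc^2Mt-\csc^2t=\sum_{j=1}^{M-1}\csc^2(t+j\pi/M)\ge(M^2-1)/3.$$
For $t<\pi/M$ this holds because the sum is even and convex. Otherwise it follows from $\csc^2t\le M^2/4$. Hence $z_M^2(1+Dz^2)\le M^2z^2$, which is equivalent to
$$|\chi|^2\le(1+Dz^2)^{-1}.$$

The ratio $\theta/z$ has positive Taylor coefficients in $z^2$. Checking $z=2$ therefore gives, on $[0,\pi]$,
$$\theta\le z+z^3/7,\qquad \theta^7\le z^7+\tfrac7{24}z^9+1.34z^{11}.$$
We also use
$$\int_{\mathbb R}t^{2r}(1+t^2)^{-m/2}dt\le\sqrt{\frac{2\pi}{m-2}}\prod_{j=1}^r\frac{2j-1}{m-2j-1}.$$
Fourier inversion and integration by parts give $p\le\frac1\pi\int_0^\infty(1+Dz^2)^{-n/2}(1+\frac37z^2)\,dz$. This proves the upper bound.

The sum has a log-concave distribution. By Jensen's inequality, $-\log p$ at the mean is at most the entropy. The standard maximum-entropy bound $\frac12\log(2\pi e(S^2+\frac1{12}))$ gives the first lower bound.

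For the second, the fourth central moment of $X$ is $9D^2+D-M^2a_M(M^2-1-12D)\le9D^2+D$. It follows that
$$|\chi|(|\chi|-\operatorname{Re}\chi)\le(9D^3+D^2)\theta^6/36 .$$
Indeed, if $\operatorname{Re}\chi\ge0$, the left side is at most $(\operatorname{Im}\chi)^2\le(\mathbb E|X-\mu|^3)^2\theta^6/36$. Otherwise $D\theta^2>2$, and the right side exceeds $2$.

Now use $1-\cos nt\le n^2(1-\cos t)$ and $|\chi|^2\ge1-D\theta^2$ to get
$$p\ge\frac1\pi\int_0^\pi(1-D\theta^2)_+^{n/2}d\theta-\frac{n^2(9D^3+D^2)}{36\pi}\int_0^\infty\frac{z^6+\frac38z^8+2.11z^{10}}{(1+Dz^2)^{(n-2)/2}}dz .$$
Multiply by $\sqrt{2\pi}S$. The first term becomes at least $\sqrt{n/(n+2)}-e^{-100}>0.995$. The second becomes at most $\frac{15}{36}(\frac9{201}+\frac1{28})(1.124)(1.292)<0.049$. ∎

**Proposition 6.** *If $M$ is an integer with $N\ge k$ and $\kappa\ge2.02$, then $M$ is dominant at the corresponding point $\sigma$.*

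*Proof.* Put $g_b(U)=e^{-bU}(1-e^{-U})^{-n}$. For any $U$ we have $C_M=p\,g_b(U)/g(MU)$, where $p$ is the probability that the sum equals $N$. For the $U$ of §5, the mean of the sum is $N$.

Define $U_t$ by $n/(e^{U_t}-1)=x(M+t)-b$. Use the parameters $U_{\pm1}$ for $C_{M\pm1}$, and call the resulting probabilities $p_\pm$. By convexity, $-\log g(v')\le-\log g(v)+x(v'-v)$ for all $v'>0$. Moreover, $Q(t)=\log g_b(U_t)+x(M+t)U_t$ satisfies
$$Q'(0)=|\sigma|,\qquad Q''(t)=-\frac\kappa{(1+t\iota)(1+t\iota')}.$$
Consequently
$$\frac{C_{M\pm1}e^{\mp|\sigma|}}{C_M}\le\frac{p_\pm}pe^{-\Gamma_\pm},\qquad \Gamma_\pm=\kappa\int_0^1\frac{(1-t)\,dt}{(1\pm t\iota)(1\pm t\iota')}\ge\kappa\Big(\frac12\mp\frac J6\Big).\tag8$$
We must show that these two ratios have sum below $1$. The monotonicity of $D$ gives $S_+\ge S$. For $M\ge3$ it also gives $S_-\ge S/\omega$, where
$$\omega^2=\frac{M^2-1}{M(M-2)(1-\iota)(1-\iota')}.$$

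*Case $\iota<\frac12$.* Then $M\ge3$ and $ny=x/\iota>32$. If $U\le2$, then $S^2\ge nD(3,2)>31$. If $U\ge2$, then $S^2\ge32(1-\eta(6)/\eta(2))>28$. By Lemma 5, the sum of the ratios is at most
$$1.065\big[\omega(1+0.016\omega^2)e^{-\kappa/2}+1.016e^{-\kappa(1/2-J/6)}\big].$$
Using (6) and the integrality of $M$, we get:

| $\kappa$ | $J\le$ | $M\ge$ | $\omega^2\le$ | sum $<$ |
|---|---|---|---|---|
| $[2.02,2.2]$ | 0.251 | 6 | 1.95 | 0.99 |
| $[2.2,3]$ | 0.308 | 5 | 2.32 | 0.97 |
| $[3,4.25]$ | 0.394 | 4 | 3.1 | 0.74 |
| $\ge4.25$ | 1 | 3 | 32/3 | 0.75 |

*Case $\iota\ge\frac12$.* We have $k\le N\le k/\iota\le2k$ and $\kappa\ge(2/k+4/n)^{-1}\ge6.9$. Hence $S^2\le2k(1+2\alpha)\le16\kappa$. Since $y\ge16/n$, we also have $S^2\ge nD(2,U)\geq12$.

Use $p_-\le1$, the entropy bound for $p$, and the bounds $\Gamma_-\ge7\kappa/12$ and $\Gamma_+\ge(1-\log2)\kappa$. The sum of the ratios is then at most
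$$\sqrt{2\pi e(16\kappa+\tfrac1{12})}\,e^{-7\kappa/12}+1.73e^{-0.306\kappa}<0.78+0.21.\qquad∎$$

## 7. The range with cancellation

In this section we assume $\kappa\le2.2$ and $v\le V$. Put
$$h=\frac{H(u)}n=\frac u2\coth\frac u2-\varepsilon u,\qquad \beta=\varepsilon-\psi'(u),\qquad \tau=n\sigma\beta.$$
Then $\xi=v/(nh)$ and $\tau\xi=n(1-h)$.

The index $c$ runs over the $n$ nonzero integers in $[-k,l]$. Let $f_0$ be the density of $\sum_cc\,\mathcal E_c$, where the $\mathcal E_c$ are independent standard exponential variables. This density is positive and log-concave. Define
$$\xi_1=(\log f_0)'(\tau),$$
a continuous function of $\sigma$. Since $f_0+cf_0'$ is the positive density obtained by omitting one summand, we have $-1/l<\xi_1<1/k$.

**Proposition 7.** *If $\Theta(\sigma,\xi_1)$ is an integer $p$, then $\sigma$ has label $p$.*

### Step 1: parameter bounds

Put $A=\alpha^\alpha(1-\alpha)^{1-\alpha}$ and $\gamma=|\varepsilon-u/6|+0.02$. We show that
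$$|w|\le1.5\sqrt n,\quad -0.63\le u\le0.83,\quad \alpha\ge0.14|u|,\quad 0.738\le h\le1.35,\quad |\beta|\le\tfrac12,\tag9$$
$$Ah\ge0.47,\qquad \gamma\le0.537,\qquad \gamma\le0.62Ah.\tag{10}$$

First, $\sigma^2\le2.2n$. If $u\le0$, then $h\ge1$, so $|u|\le|\sigma|V/n\le0.63$. If $u>0$, then
$$x=\frac{nu}{v-u}\Big(\frac1{e^u-1}-\frac1{e^v-1}\Big).$$
This expression decreases in $v$, so $\kappa\ge u^2/(2\eta(V-u))$. This lower bound exceeds $2.2$ at $u=0.83$ and increases for $u\le2$. It also exceeds $2.2$ for $u\ge2$, since then $u\ge2.1$ or $V-u>3$. Hence $u\le0.83$.

By convexity,
$$\alpha=\frac{B(u)-B(v)}{v-u}\ge\frac{B(0.83)-B(V)}{V-0.83}\ge\frac{0.6267}{V-0.83}.$$
In particular $k^2\ge n$. Since $|u|\le|\sigma|/k$, we also get $\alpha\ge\alpha^2\sqrt{n/2.2}\,|u|\ge0.14|u|$. The rest of (9) follows, as does $\gamma\le0.537$.

To prove $Ah\ge0.47$, use $A\ge\frac12+\varepsilon^2$ and $h\ge1-\varepsilon u+0.082u^2$. For $\varepsilon$ in $[0,0.14]$, $[0.14,0.37]$ and $[0.37,0.5]$, we have $h\ge0.94$, $h\ge1.056-0.83\varepsilon$ and $h\ge0.738$ respectively. Each bound suffices.

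The last inequality in (10) is clear if $\varepsilon\le u/6$. Otherwise, for $u\ge0$, the bound $u\le(\frac12-\varepsilon)/0.14$ gives
$$\gamma-(\varepsilon+0.02)h\le u(\varepsilon^2+0.02\varepsilon-\tfrac16)\le0.017.$$
For $u\le0$, use $h\ge1+\varepsilon|u|$. Together these give
$$\frac\gamma h\le\max\Big(\varepsilon+0.044,\ \frac{\varepsilon+0.125}{1+0.63\varepsilon}\Big).$$
The function $0.62A$ is convex in $\varepsilon$, and both entries of the maximum are concave. Comparing tangent lines at $\varepsilon=0.4$ and $\varepsilon=\frac13$, respectively, proves the inequality.

### Step 2: the location of $\xi_1$

Put $\lambda_c=c/(1+c\xi_1)$ and $\Sigma^2=\sum\lambda_c^2$. The density $f$ of $\sum\lambda_c\mathcal E_c$ is proportional to $e^{-\xi_1t}f_0(t)$, so **its maximum is at $\tau$**. Among densities with a given maximum, a uniform density has the least variance. Hence $f(\tau)\ge1/(\sqrt{12}\,\Sigma)$.

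We claim that
$$|\xi_1-\xi|\le0.55/n,\qquad\text{and}\qquad|\xi_1-\xi|\le0.3/n\ \text{ if }\sigma\le0.\tag{11}$$

Let $f_c$ be the density obtained by adding another independent copy of $\lambda_c\mathcal E_c$. Fourier transforms show that $tf(t)=\sum\lambda_cf_c(t)$ and $\lambda_cf_c'=f-f_c$. Differentiating the first identity at $\tau$ shows that the nonnegative numbers $1-f_c(\tau)/f(\tau)$ sum to $1$. So $\sum\lambda_c-\tau$ is a convex combination of the $\lambda_c$, and
$$\sum_{c\ne l}\frac c{1+c\xi_1}\le\tau\le\sum_{c\ne-k}\frac c{1+c\xi_1}.\tag{12}$$

For given $\zeta$ near $\xi$, the equation $\int_{-k+\nu}^{l+\nu}\frac{t\,dt}{1+t\zeta}=\tau$ has the solution
$$\nu(\zeta)=\frac\tau{n-\tau\zeta}+n\psi'(n\zeta-\tau\zeta^2)-n\varepsilon,$$
and $\nu(\xi)=0$. The first term increases with $\zeta$.

Let $\delta$ be the applicable bound in (11). At $\zeta=\xi\pm\delta$, the argument of $\psi'$ has moved from $v$, in the corresponding direction, by at least $n\delta(2h-1)-|\tau|\delta^2\ge0.24$. Since $0.24\,n\,\psi''(V+0.24)>1$, we get $\nu(\xi+\delta)>1$ and $\nu(\xi-\delta)<-1$.

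The function $t/(1+t\zeta)$ increases in $t$ and decreases in $\zeta$. Comparing the sums in (12) with the integrals for $\nu=-1$ and $\nu=1$ proves (11).

### Step 3: decay of the characteristic function

Let $\phi(y)=\prod_c(1+i\lambda_cy)^{-1}$. The function $\tilde v=ve^{B(v)}/(1-e^{-v})$ increases with $v$. Its value $\tilde V$ at $V$ satisfies $\sqrt n/\tilde V\ge2.3234$. Define $R_0,R>0$ by
$$R_0=nAh/\tilde V,\qquad R^{n-1}=R_0^{n-1}e^{-\tau(\xi_1-\xi)}/\tilde V .$$
By (9)–(11), $0.962\le R/R_0\le1.03$. Hence
$$1.05\sqrt n\le R\le n/4,\qquad \gamma\sqrt n/R\le0.2775.\tag{13}$$

We claim that any $n-1$ of the numbers $|\lambda_c|$ have product at least $R^{n-1}$. Since $|\lambda_c|\le n/((1-k\xi_1)(1+l\xi_1))$, such a product is at least
$$\frac{k!\,l!}{n\prod_{-k<c<l}(1+c\xi_1)}\ge\frac{k!\,l!}{enk}\exp\Big(-\int_{-k}^l\log(1+t\xi_1)\,dt\Big).$$
The integral is concave in $\xi_1$. At $\xi$ it has value $n\log(\tilde v/(eh))$ and slope $\tau$. The claim follows from $k!\,l!\ge2\pi\sqrt{kl}\,(An/e)^n$ and $2\pi Ah/e>1$.

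It follows that $R|\xi_1|\le1$. For $\xi_1\ge0$, omit $c=-k$ and use $|\lambda_c|\xi_1\le|c|/(k+c)$. For $\xi_1<0$, use (11) and (13).

By Hölder's inequality, the derivative of $\prod(1+\lambda_c^2t)$ is at least $\Sigma^2(1+R^2t)^{n-1}$ for $t\ge0$. Integrate, and put $s=\sqrt nRy$. Then the complex measure $d\mathsf m=\Sigma\,\phi(y)e^{i\tau y}dy$ satisfies
$$|d\mathsf m|\le\frac{ds}{\sqrt{(1+s^2/n)^n-1}}.\tag{14}$$

### Step 4: an integral for $E$

Taking residues at $\zeta=1/a$ and comparing with (1) gives
$$L(m)=\frac{n!}{2\pi i}\int_{\operatorname{Re}\zeta=\xi_1}\frac{\zeta^{n-1}P(m/\zeta)}{\prod_c(1+c\zeta)}\,d\zeta .$$
We apply the classical identity $\sum_{m\ge1}m^re^{-mw}=r!\sum_{j\text{ odd}}w_j^{-r-1}$, valid for $r\ge1$ and continued analytically in $w$. It shows that $E(\sigma)$ is a positive multiple of $\int\mathcal N(\xi_1+iy)\phi(y)\,dy$. Here
$$\mathcal N(\zeta)=\zeta^n\sum_{j\text{ odd}}\hat P(w_j\zeta)$$
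is a polynomial, and $\hat P$ is the Laplace transform of $P$. The same identity shows that $\hat P$ is the principal part of $g$ at $0$.

For $t=\rho+i\varphi$ with $|t|\le\pi$, we have $e^{\varepsilon\rho}\le2A\cosh\frac\rho2$ and $\cosh\frac\rho2\ge\cos\frac\varphi2\cosh\frac{|t|}2$. These give $|g(t)|\le(A\coth\frac{|t|}2)^n$.

Cauchy's formula on $|t|=\pi$ now gives $|g-\hat P|\le2.6(1.1A)^n$ for $|t|\le1.9$. The maximum principle then gives $|t^2\hat P(t)|\le3.7(1.352A)^n$ for $|t|\ge1.9$. Since $\sum|w_j|^{-2}\le\frac14$,
$$\Big|\mathcal N(\zeta)-\sum_{|w_j\zeta|<1.9}w_j^{-n}G(w_j\zeta)\Big|\le(1.352A)^n|\zeta|^{n-2}.\tag{15}$$

For $|\varphi|\le1.9$ we also have
$$1\le\frac{|G(\rho+i\varphi)|}{G(\rho)}\le\Big(\frac{\varphi/2}{\sin(\varphi/2)}\Big)^n\le e^{0.043n\varphi^2}.\tag{16}$$
The middle inequality reduces to $r^{-2}-\sinh^{-2}r\le\frac13\le\sin^{-2}t-t^{-2}$.

Let $\mathcal A=|w^{-n}G(w\xi_1)|$. By (11), (16) and $\psi''\le\frac1{12}$,
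$$1.03\,\mathcal A\ge|w|^{-n}G(u)\,e^{\tau(\xi_1-\xi)}.\tag{17}$$
The quantity $e^{\varepsilon u}h$ is log-concave in $\varepsilon$. Checking $\varepsilon=0$ and $\varepsilon=\frac12$ gives $G(u)^{1/n}h\ge\eta(u)\ge0.944$. Together with $|w|^2\le2.2n\eta(u)+\pi^2$, this yields $G(u)^{1/n}R_0/|w|\ge1.5A$. Therefore
$$\frac{(1.352A)^n|\zeta|^{n-2}}{\mathcal A}\le0.35\,n^2(0.902)^n(R|\zeta|)^{n-2}.\tag{18}$$

Now suppose $\Theta(\sigma,\xi_1)=p\in\mathbb Z$. With $\zeta=\xi_1+iy$ and $s=\sqrt nRy$, set
$$K(s)=\frac{\mathcal N(\zeta)e^{-i\tau y}}{(-1)^p\,2\mathcal A},\qquad K_j(s)=\frac{w_j^{-n}G(w_j\zeta)e^{-i\tau y}}{(-1)^p\mathcal A}\,\mathbf 1_{|w_j\zeta|<1.9}.$$
We must show that $\int K\,d\mathsf m>0$. We have $K_1(0)=1$, and $K_{-1}(s)=\overline{K_1(-s)}$ for real $s$. The *remainder* $K-\frac12\sum K_j$ is controlled by (15) and (18).

### Step 5: the main term

For real $\zeta$ with $|\zeta-\xi|\le0.55/n$, we have
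$$w\frac{G'}G(w\zeta)-\tau=n\big[e_1+\pi i(\varepsilon-u/6+e_2)\big],\qquad e_1\in[-0.15,0.15],\quad e_2\in[-0.02,0.02].\tag{19}$$
To see this, write the left side as $n[\pi i\beta-w(w\zeta-u)\varpi]$, where $\varpi$ is the average of $\psi''$ on the segment from $u$ to $w\zeta$. That segment lies in $|t|\le0.92$, so $|\varpi-\frac1{12}|\le0.0037$. Now use $|\psi'(u)-u/12|\le0.0008$ and
$$w(w\zeta-u)=\sigma^2(\zeta-\xi)-\pi^2\zeta+\pi i\big(u+2\sigma(\zeta-\xi)\big).$$

For real $|s|\le6$ we have $|w(\xi_1+iy)|\le1.1$, and $|\psi''|\le0.0887$ on that disc. By (13) and (19),
$$|\log K_1(s)-(d_1+id_2)s|\le0.091s^2$$
for some real $d_1,d_2$ with $|d_1|\le0.872$ and $|d_2|\le0.143$. Put $K_0(s)=e^{id_2s}(1+d_1^2s^2/2)$. Then, for $|s|\le6$,
$$\big|\tfrac12(K_1+K_{-1})-K_0\big|\le W(s):=\cosh(0.872s)e^{0.091s^2}-1-\tfrac12(0.872s)^2 .$$

On this range $(1+s^2/n)^n\ge e^{0.918s^2}$. The binomial series gives
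$$\int_{\mathbb R}\frac{s^{2r}\,ds}{\sqrt{e^{0.918s^2}-1}}=\theta_r\int_{\mathbb R}s^{2r}e^{-0.459s^2}ds,\qquad \theta_r=\sum_{j\ge0}\binom{2j}j\frac{4^{-j}}{(2j+1)^{r+1/2}} .$$
Here $\theta_1<1.21$, and $\theta_r<1.07$ for $r\ge2$. The Gaussian integrals satisfy $\int We^{-0.459s^2}ds<1.199$ and $\int s^2e^{-0.459s^2}ds<2.85$. As $W=0.091s^2+\cdots$ has nonnegative coefficients, (14) gives
$$\int_{|s|\le6}W\,|d\mathsf m|<1.32,\qquad\int s^2\,|d\mathsf m|<3.5.\tag{20}$$

Consider
$$F(t)=\int e^{its}d\mathsf m=2\pi\Sigma f(\tau+t\sqrt nR).$$
It is log-concave, with $F'(0)=0$, $F(0)\ge2\pi/\sqrt{12}>1.813$ and $|F''|\le3.5$. Hence $F(d_2)\ge F(0)-0.036$ and $F''(d_2)\le F'(d_2)^2/F(d_2)\le0.141$. This gives
$$\int K_0\,d\mathsf m=F(d_2)-\tfrac12d_1^2F''(d_2)\ge F(0)-0.09.\tag{21}$$

### Step 6: the other terms

We allow slightly complex $s$, and write $\zeta=\zeta_0+iy$ with $\zeta_0,y$ real and $|\zeta_0-\xi|\le0.65/n$. Put
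$$\theta=\pi j,\qquad X=\frac{\sqrt8\,|\theta|}{4.5\sqrt n},\qquad Z=R|y|,\qquad T=(1+X^2)(1+Z^2).$$
By (16), (17) and the concavity of $\log G$, we have $|K_j|\le1.03|w/w_j|^ne^{nQ/2}$, where
$$Q=-2\beta\theta y+0.086(\theta\zeta_0+\sigma y)^2\le2\gamma|\theta y|+0.086(\theta^2\zeta_0^2+\sigma^2y^2).$$
By (9) and (13), the two terms on the right are at most $0.884XZ$ and $0.172(X^2+Z^2)$. Where $K_j\ne0$, we also have $\theta^2\zeta_0^2+\sigma^2y^2+\theta^2y^2\le3.61$.

Put $r=\sqrt T-1$, so that $XZ\le r$ and $X^2+Z^2=r^2+2r-X^2Z^2$. These bounds give
$$Q\le\min(1.228r,\ 0.884r+0.311,\ 2.041).$$
It follows that $Q\le0.67\log T$ for $r\le0.179$, and $Q\le0.99\log T-0.1$ for $r\ge0.179$. By concavity of $\log T=2\log(1+r)$, this need only be checked at $r=0.179$ and at the breakpoints $0.904\ldots$ and $1.957\ldots$.

For $|j|\ge3$ we have $|w_j/w|^2\ge1+X^2$. Hence
$$\frac{|K_j|}{(1+Z^2)^{n/2}}\le1.03\big(T^{-0.165n}+e^{-0.05n}T^{-1}\big).\tag{22}$$
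For $j=\pm1$ the same bound holds with the extra factor $(1+X^2)^{n/2}<7.03$. Since $nX^2\ge3.899j^2$, summing over odd $j\ge3$ gives
$$\sum(1+X^2)^{-0.165n}<0.005,\qquad\sum(1+X^2)^{-1}<0.4\sqrt n .$$

For real $|s|\ge1$, (14) gives $|d\mathsf m|\le1.26(1+Z^2)^{-n/2}ds$. The integral of $(1+s^2/n)^{-0.165n}$ is below $4.44$ over $\mathbb R$, and below $0.0053$ over $|s|\ge6$. The contributions from $|s|\ge1$ not covered by (20) are therefore bounded as follows.

| Contribution | Bound |
|---|---|
| first term of (22), for $\lvert j\rvert\ge3$ | 0.03 |
| first term of (22), for $j=\pm1$ and $\lvert s\rvert\ge6$ | 0.05 |
| second term of (22), for all $j$ | 0.032 |
| the remainder, and $K_0$ on $\lvert s\rvert\ge6$ | 0.002 |

Their total is below $0.12$.

It remains to treat $K^*=K-\frac12(K_1+K_{-1})$ on $[-1,1]$. By (18) and (22), $|K^*|\le0.01$ on $[-1,1]$ and on the complex disc $|s|\le0.1$. On that disc, $(R|\zeta|)^{n-2}|e^{-\tau(\zeta-\xi_1)}|\le e^{0.171\sqrt n}$, which controls the remainder.

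Since $K^*$ is analytic on the disc, Schwarz's lemma gives $|K^*(s)-K^*(0)|\le\min(0.2|s|,0.02)$ on $[-1,1]$. We have $|d\mathsf m|\le ds/|s|$, $\int d\mathsf m=F(0)$ and $\int_{|s|>1}|d\mathsf m|<1.1$. Thus
$$\Big|\int_{|s|\le1}K^*d\mathsf m\Big|\le0.01(F(0)+1.1)+0.04+0.04\log10<0.01F(0)+0.15 .$$
Combining this with (20) and (21),
$$\int K\,d\mathsf m\ge0.99F(0)-0.09-1.32-0.12-0.15>0.1 .$$
This proves Proposition 7. ∎

## 8. Proof of Theorem 1 for $k\ge16$

Let $\mathcal I$ be the interval of $\sigma$ on which $\kappa\le2.2$. By (6), $M\ge5$ on $\mathcal I$. Define
$$\vartheta(\sigma)=\begin{cases}\Theta(\sigma,\xi_1)&\text{if }v\le V,\\ \Theta(\sigma,1/k)&\text{if }v>V.\end{cases}$$

**(i) If $\sigma\in\mathcal I$ and $\vartheta(\sigma)$ is an integer, then it is a label of $\sigma$.**

For $v\le V$ this is Proposition 7. For $v>V$ we check the hypotheses of Proposition 4.

We have $x-k\le0.502$, and we claim that $|\sigma/k-u|=U(x-k)/k\le0.041$. This is immediate for $U\le1.3$. For $U\ge1.3$ it follows from $(x-k)/x\le B(5U)/B(U)\le5e^{-4U}$. Hence $\sigma^2/\eta(\sigma/k)\le2.2e^{0.041}n<2.3n$.

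Also, $|t|H(t)$ increases with $|t|$ on each half of $[-1,1]$. So $H(\sigma/k)/k\ge H(u)/x=v>V$ when $|\sigma|\le k$.

**(ii) As $\sigma$ decreases through $\mathcal I$, the function $\vartheta$ is continuous except for at most one downward jump.**

Since $v$ increases, the definition switches at most once, at $v=V$. There $\alpha\le h/V<0.23$, so $\varepsilon-u/6>0.02$. Moreover, $1/k-\xi\le0.502/k^2\le0.55/n$. By (19),
$$\partial_\zeta\Theta=-n(\varepsilon-u/6+e_2)<0\quad\text{on }[\xi_1,1/k].$$
So the jump is downward.

**(iii) On $\mathcal I$ we have $\vartheta\le M+0.3$ for $\sigma>0$, and $n-\vartheta\le M+0.2$ for $\sigma<0$. If $\sigma>0$ and $v>V$, then $\vartheta\le M$.**

For $v\le V$, apply (3) at $\zeta=\xi$, then (11) and the bound $|\partial_\zeta\Theta|\le0.537n$.

For $v>V$ and $\sigma>0$, we have $u\le\sigma/k\le v$. So $H(\sigma/k)\le H(u)$, and (3) applies.

For $v>V$ and $\sigma<0$, use (3), $|H'|\le l$ and $x\ge n/v$:
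$$n-\vartheta\le M+l\Big(\frac1k-\frac1x\Big)\le M+\frac{1.04\,v^2}{e^v-1}\le M+0.1 .$$

**(iv) The dominant indices reach the middle range.**

Let $M_+$ and $M_-$ be the real parameters of the positive and negative endpoints of $\mathcal I$. Put $\delta_-=0.2$. Put $\delta_+=0.3$ if $v\le V$ at the positive endpoint, and $\delta_+=0$ otherwise. We claim that $\kappa\ge2.02$ for $M\le M_\pm+\delta_\pm$.

On the positive side, suppose $\delta_+=0.3$. By (9), $M_+=nh/\sigma\ge7.05$. At $M=2$ we have $u=\log(l/k)$, so (7) shows that $M^2\kappa$ is nondecreasing for $M\ge2$. Hence $\kappa\ge2.2(7.05/7.35)^2>2.02$.

On the negative side, (7) gives $M_-\ge9.5$. For $M\ge M_-$ we have $\alpha/D\le0.18$. Indeed, if $U\le\frac12$, then $D\ge D(9.5,\frac12)>3$. If $U\ge\frac12$, then
$$nD=\frac{x^2}\kappa\Big(1-\frac{\eta(v)}{\eta(u)}\Big)\ge\frac{0.79k^2}{2.2}.$$
By (5) and (7), $-d\log\kappa/dM\le2/M+\alpha/D<0.4$. Hence $\kappa\ge2.2e^{-0.08}>2.02$.

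**Conclusion.** Let $T_\pm$ be the largest integer less than $M_\pm+\delta_\pm$. By (iv), Proposition 6 and Lemma 3, we obtain points in decreasing order with labels $1,\dots,T_+$ on the positive side. Likewise we obtain the labels $n-T_-,\dots,n-M_0$ on the negative side.

Let $\sigma_\pm\in\mathcal I$ be the points with parameters $\max(T_\pm,M_\pm)$. By (iii),
$$\vartheta(\sigma_+)\le T_++1,\qquad \vartheta(\sigma_-)\ge n-T_--1 .$$
By (ii), as $\sigma$ decreases from $\sigma_+$ to $\sigma_-$, the function $\vartheta$ takes the values $T_++1,\dots,n-T_--1$ in this order. By (i), these values are labels.

All the labels $1,\dots,n-M_0$ therefore occur in order. So $h^*_{k,n}$ has $n-M_0-1=\deg h^*_{k,n}$ distinct negative zeros. ∎
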